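\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\lead}{lead}

\title{\textbf{A sharp comparison of forests and acyclic orientations under fractional tiling}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
Let $G$ and $H$ be connected graphs, and let $T_G$ be the Tutte polynomial of $G$. Lyons [Comparing graphs of different sizes, Combin. Probab. Comput. 26 (2017) 681--696] showed that the normalized number of spanning trees of $G$ is at least that of $H$ whenever $H$ fractionally tiles $G$. He asked about the same comparison for other counts, including forests and acyclic orientations. We settle the question for fractional tilings by proving
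\[
\bigl(xT_G(x,y)\bigr)^{1/|G|}\ge\bigl(xT_H(x,y)\bigr)^{1/|H|}
\]
for $(x,y)=(2,0)$ and for all $x,y\ge1$ with $(x-1)(y-1)\le1$. The factor $x$ is best possible. The inequality also holds when $G$ dominates $H$ and one of the two graphs is vertex-transitive.

\section{Introduction}

Graphs are finite and simple, except that identifying vertices may create parallel edges. We write $|G|$ for the number of vertices of $G=(V,E)$, and $G[S]$ for the subgraph induced by $S\subseteq V$. For nonempty $S$, the graph $G/S$ is formed by deleting the edges of $G[S]$ and merging $S$ into one vertex. A \emph{copy} of $H$ in $G$ is a subgraph isomorphic to $H$, not necessarily induced.

The Tutte polynomial of a connected graph is
\[
T_G(x,y)=\sum_{A\subseteq E}(x-1)^{c(A)-1}(y-1)^{c(A)+|A|-|G|},
\]
where $c(A)$ is the number of components of $(V,A)$. Its values at $(1,1)$, $(2,1)$ and $(1,2)$ count spanning trees, spanning forests and connected spanning subgraphs. Its value at $(2,0)$ counts acyclic orientations \cite{Stanley}.

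Lyons \cite{Lyons} studied how such counts compare for graphs of different orders. The graph $G$ \emph{dominates} $H$ if uniformly random vertices $u$ of $G$ and $o$ of $H$ can be coupled so that some embedding of $H$ in $G$ always sends $o$ to $u$. Each of the following conditions implies domination.
\begin{enumerate}
\item[(a)] $H$ \emph{fractionally tiles} $G$: some finite nonempty list of copies of $H$ covers every vertex of $G$ equally often.
\item[(b)] $G$ is vertex-transitive and contains a copy of $H$.
\item[(c)] $H$ is vertex-transitive and every vertex of $G$ lies in a copy of $H$.
\end{enumerate}

\begin{theorem}[\cite{Lyons}]\label{thm:lyons}
If connected graphs $G$ and $H$ satisfy \textup{(a)}, \textup{(b)} or \textup{(c)}, then
\[
T_G(1,1)^{1/|G|}\ge T_H(1,1)^{1/|H|}.
\]
\end{theorem}

Lyons conjectured that domination alone suffices here, and he asked about other evaluations of the Tutte polynomial. We take up the latter question under the hypotheses of his theorem.

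\begin{problem}\label{prob}
Does Theorem \ref{thm:lyons} remain true for forests, for acyclic orientations, and for other evaluations of the Tutte polynomial?
\end{problem}

For disjoint tiles the answer is immediate. The difficulty lies in overlaps, because these counts are not log-supermodular in the vertex set. For example, the $4$-cycle is a union of two paths meeting in two nonadjacent vertices. Each path has $4$ forests and $4$ acyclic orientations, while the cycle has only $15$ and $14$.

Put
\[
\Omega=\{(x,y): x\ge1,\ y\ge1,\ (x-1)(y-1)\le1\}.
\]
Our main result answers Problem \ref{prob} for all four counts above, in a stronger form.

\begin{theorem}\label{thm:main}
Let $(x,y)\in\Omega\cup\{(2,0)\}$. If connected graphs $G$ and $H$ satisfy \textup{(a)}, \textup{(b)} or \textup{(c)}, then
\[
\bigl(xT_G(x,y)\bigr)^{1/|G|}\ge\bigl(xT_H(x,y)\bigr)^{1/|H|}.
\]
In particular, $T_G(x,y)^{1/|G|}\ge T_H(x,y)^{1/|H|}$, and this inequality is strict if $x>1$ and $|G|>|H|$.
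\end{theorem}

\begin{remark}[Optimality of the factor $x$]
Let $G$ consist of $m\ge2$ disjoint copies of $H$, connected by $m-1$ bridges. Then $xT_G=(xT_H)^m$, so equality holds in the first inequality of Theorem \ref{thm:main}. Hence the factor $x$ cannot be replaced by a larger constant. The same graphs show that the second inequality fails when $0\le x<1$ and $T_H(x,y)>0$.
\end{remark}

We keep Lyons's scheme, which bounds $T_G/T_H$ by a quantity attached to the complement of a tile. His determinantal inequalities for that quantity are special to spanning trees. For $y=1$, a substitute follows from Purbhoo's recent proof that adjacent edges of a random forest are negatively correlated \cite{Purbhoo}, but we need no correlation inequality. Instead we encode the objects being counted by labels on the vertices and apply a projection inequality. For acyclic orientations the labels are orders of derivatives of rational functions. On $\Omega$ they come from an exploration of bond percolation.

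Section 2 constructs the two encodings and derives the inequalities we need. Theorem \ref{thm:main} is proved in Section 3, together with a version for hyperplane arrangements. Section 4 states what is left open.

\section{Preliminaries}

Let $\N=\{0,1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. For $D\subseteq\N^n$ and $J\subseteq[n]$, let $D_J$ be the projection of $D$ onto the coordinates in $J$.

\begin{lemma}[\cite{CGFS,Finner}]\label{lem:proj}
Let $U_1,\dots,U_m\subseteq[n]$ and $k\ge1$.

\textup{(i)} If every index lies in at least $k$ of the sets, then $|D|^k\le\prod_i|D_{U_i}|$ for every finite $D\subseteq\N^n$.

\textup{(ii)} Let $X_1,\dots,X_n$ be independent, and let the event $\mathcal E_i$ be determined by $(X_j)_{j\in U_i}$. If every index lies in exactly $k$ of the sets, then $\PP(\bigcap_i\mathcal E_i)^k\le\prod_i\PP(\mathcal E_i)$.
\end{lemma}

Let $\A$ be an arrangement of distinct affine hyperplanes $\{\ell_h=0\}$, $h\in[N]$, in a real affine space. Its \emph{regions} are the components of its complement, and $r(\A)$ is their number. For a hyperplane $P\in\A$, let $\A^P$ be the arrangement induced on $P$.

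Call $I\subseteq[N]$ \emph{independent} if the linear parts of the $\ell_g$, $g\in I$, are linearly independent. Call it \emph{reduced} if, in addition, no $\ell_h$ is a linear combination of $\{\ell_g:g\in I,\ g>h\}$. The next lemma combines Zaslavsky's theorem with the broken circuit theorem applied at each flat.

\begin{lemma}[\cite{Rota,Zaslavsky}]\label{lem:zas}
The number of reduced sets is $r(\A)$. Moreover, $r(\A)=r(\A\setminus\{P\})+r(\A^P)$ for every $P\in\A$.
\end{lemma}

Write $\ell_I=\prod_{g\in I}\ell_g$, with $\ell_\varnothing=1$. Let $\V(\A)$ be the real span of the rational functions $1/\ell_I$ with $I$ independent. The following dimension formula goes back to Orlik and Terao \cite{OT}. We include a proof for affine arrangements.

\begin{lemma}\label{lem:dim}
$\dim\V(\A)=r(\A)$.
\end{lemma}

\begin{proof}
Suppose that $I$ is independent but not reduced, say $\ell_h=\sum c_g\ell_g$ with $g\in I$, $g>h$ and all $c_g\ne0$. Then $h\notin I$ and
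\[
\frac1{\ell_I}=\sum_g\frac{c_g}{\ell_{(I\setminus\{g\})\cup\{h\}}}.
\]
Each set on the right is independent and has a smaller sum of elements than $I$. Thus the reduced sets give a spanning family, and $\dim\V(\A)\le r(\A)$.

For the reverse inequality we use induction on $N$, the case $N=0$ being clear. Let $P=\{\ell_N=0\}$. The linear map $\varphi\mapsto(\ell_N\varphi)|_P$ vanishes on $\V(\A\setminus\{P\})$. It sends the functions $1/\ell_I$ with $N\in I$ to a spanning family of $\V(\A^P)$. Therefore
\[
\dim\V(\A)\ge\dim\V(\A\setminus\{P\})+\dim\V(\A^P),
\]
and Lemma \ref{lem:zas} completes the induction.
\end{proof}

From now on $\A$ lies in $\R^n$ and is \emph{rational}, meaning that each $\ell_h$ has rational coefficients. A point of $\R^n$ is \emph{generic} if its coordinates are algebraically independent over $\mathbb Q$. Generic points are dense. For a linear subspace $L\subseteq\R^n$ spanned by rational vectors, define
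\[
r_L(\A)=\min_{z\text{ generic}}\#\{\text{regions of $\A$ that meet }z+L\}.
\]
Let $\A_L$ consist of the hyperplanes whose form $\ell_h$ is constant along $L$. Let $\lead(L)\subseteq[n]$ be the set of positions that occur as the first nonzero coordinate of a vector in $L$.

\begin{lemma}\label{lem:fibre}
$r(\A)\ge r(\A_L)\,r_L(\A)$.
\end{lemma}

\begin{proof}
Every region of $\A_L$ contains a generic point $z$, and hence all of $z+L$. It therefore contains at least $r_L(\A)$ regions of $\A$.
\end{proof}

The next lemma is the main step for acyclic orientations. It replaces the regions by a set of lattice points whose projections are controlled by slices of the arrangement. The greedy choice of derivatives in its proof is familiar from the theory of generalized Wronskians; see, for example, \cite{Walker}.

\begin{lemma}\label{lem:downset}
There is a set $D\subseteq\N^n$ such that $|D|=r(\A)$ and
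\[
|D_{\lead(L)}|\le r_L(\A)
\]
for every rational subspace $L\subseteq\R^n$.
\end{lemma}

\begin{proof}
Put $r=r(\A)$, and let $K=\mathbb Q(t_1,\dots,t_n)$ be the field of rational functions in the coordinates. By Lemma \ref{lem:dim}, we may choose a basis $\varphi_1,\dots,\varphi_r$ of $\V(\A)$ among the functions $1/\ell_I$. Let $\Phi=(\varphi_1,\dots,\varphi_r)\in K^r$.

Order $\N^n$ by total degree, breaking ties lexicographically so that the unit vectors satisfy $e_1\succ\dots\succ e_n$. This order is compatible with addition, and each element has finitely many predecessors. Define
\[
D=\bigl\{\alpha\in\N^n:\ \partial^\alpha\Phi\notin\operatorname{span}_K\{\partial^\beta\Phi:\beta\prec\alpha\}\bigr\}.
\]
The vectors $\partial^\alpha\Phi$ with $\alpha\in D$ form a basis of the $K$-span of all derivatives of $\Phi$.

Let $z$ be any generic point. Evaluation at $z$ embeds $K$ in $\R$, so it preserves ranks of matrices. The vectors $\partial^\alpha\Phi(z)$, $\alpha\in\N^n$, span $\R^r$. Otherwise a nontrivial real combination of the $\varphi_i$ would have zero Taylor series at $z$, and so would vanish identically. Hence $|D|=r$.

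Suppose that $\alpha\notin D$, so that $\partial^\alpha\Phi=\sum_{\beta\prec\alpha}c_\beta\partial^\beta\Phi$ with $c_\beta\in K$. Applying $\partial_j$ expresses $\partial^{\alpha+e_j}\Phi$ through derivatives of smaller index. Thus $\alpha+e_j\notin D$. It follows that $D$ is closed under decreasing coordinates. Consequently $|D_J|$ is the number of elements of $D$ supported in $J$.

Now let $J=\lead(L)$. Row reduction gives, for each $j\in J$, a rational vector $e_j+\sum_{i>j}b_{ji}e_i$ in $L$. Put
\[
\delta_j=\partial_j+\sum_{i>j}b_{ji}\partial_i,\qquad
\delta^\alpha=\prod_{j\in J}\delta_j^{\alpha_j}
\]
for $\alpha$ supported in $J$. Then $\delta^\alpha$ equals $\partial^\alpha$ plus a combination of operators $\partial^\beta$ with $\beta\prec\alpha$. So the vectors $\delta^\alpha\Phi$, for $\alpha\in D$ supported in $J$, are linearly independent over $K$: the largest index in a dependence could not belong to $D$. Evaluating at $z$, we obtain $|D_J|$ linearly independent functionals $\varphi\mapsto\delta^\alpha\varphi(z)$ on $\V(\A)$. Each depends only on the restriction of $\varphi$ to $z+L$. Hence
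\begin{equation}\label{eq:restrict}
|D_J|\le\dim\{\varphi|_{z+L}:\varphi\in\V(\A)\}.
\end{equation}

Let $\mathcal B$ be the arrangement induced by $\A$ on $z+L$. No hyperplane of $\A$ contains $z$, and regions are convex. So $r(\mathcal B)$ is the number of regions of $\A$ that meet $z+L$.

We claim that $1/\ell_I$ restricts to an element of $\V(\mathcal B)$ for every independent set $I$ of $\A$, and we use induction on $|I|$. The claim is clear if the linear parts of the $\ell_g$, $g\in I$, remain independent on $L$. Otherwise some nontrivial rational combination $\lambda=\sum_{g\in I}c_g\ell_g$ is constant along $L$. Since $I$ is independent, $\lambda$ is a nonconstant rational form on $\R^n$. Since $z$ is generic, $\lambda(z)\ne0$. On $z+L$ we then have
\[
\frac1{\ell_I}=\frac1{\lambda(z)}\sum_{g\in I}\frac{c_g}{\ell_{I\setminus\{g\}}},
\]
which proves the claim.

By \eqref{eq:restrict} and Lemma \ref{lem:dim}, $|D_J|\le r(\mathcal B)$. The set $D$ does not depend on $z$, so we may minimize over $z$.
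\end{proof}

We return to graphs. Fix $(x,y)\in\Omega\cup\{(2,0)\}$ and abbreviate $T_G(x,y)$ to $T_G$. This number is positive for every loopless connected graph. Deletion and contraction give
\begin{equation}\label{eq:span}
T_G\ge T_H\qquad\text{if $H$ is a connected spanning subgraph of $G$.}
\end{equation}
Let $\A_G$ be the arrangement of the hyperplanes $t_u=t_v$, $uv\in E$, in $\R^V$. Its regions correspond to acyclic orientations \cite{GZ}, so $r(\A_G)=T_G(2,0)$. Let $\R^U$ be the subspace of vectors supported in $U$.

\begin{defi}
For a connected graph $G=(V,E)$ and a proper subset $U\subsetneq V$, put
\[
W_G(U)=
\begin{cases}
T_{G/(V\setminus U)}(x,y),&(x,y)\in\Omega,\\[2pt]
r_{\R^U}(\A_G),&(x,y)=(2,0).
\end{cases}
\]
\end{defi}

In both cases $W_G(\varnothing)=1$, and $W_G$ is invariant under automorphisms of $G$.

On $\Omega$ it suffices, by continuity, to prove the inequalities below for $y>1$. In that case put
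\[
p=1-1/y,\qquad q=(x-1)(y-1)\in[0,1],
\]
with the convention $0^0=1$. Let $\omega$ be bond percolation on $G$, in which edges are open independently with probability $p$. Let $\kappa$ be the number of open clusters, and let $\kappa_U$ be the number of them contained in $U$. Let $E_U$ be the set of edges with at least one end in $U$. With $n=|G|$, the definition of the Tutte polynomial becomes
\begin{equation}\label{eq:perc}
T_G=(y-1)^{1-n}y^{|E|}\,\EE q^{\kappa-1},\qquad
W_G(U)=(y-1)^{-|U|}y^{|E_U|}\,\EE q^{\kappa_U}.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $H$ be a connected subgraph of a connected graph $G=(V,E)$.

\textup{(i)} $T_G\ge T_H\,W_G(V\setminus V(H))$.

\textup{(ii)} $W_G(U)\ge W_H(U)$ for every $U\subsetneq V(H)$.
\end{lemma}

\begin{proof}
(i) Put $S=V(H)$ and $U=V\setminus S$. By \eqref{eq:span} we may assume that $H=G[S]$. At $(2,0)$ the assertion is Lemma \ref{lem:fibre} with $L=\R^U$.

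On $\Omega$, let $\kappa'$ be the number of clusters of the restriction of $\omega$ to $G[S]$. Then $\kappa\le\kappa'+\kappa_U$. The variables $\kappa'$ and $\kappa_U$ depend on the disjoint edge sets $E\setminus E_U$ and $E_U$. As $q\le1$, we get $\EE q^{\kappa-1}\ge\EE q^{\kappa'-1}\,\EE q^{\kappa_U}$. Now apply \eqref{eq:perc}.

(ii) On $\Omega$ this follows from \eqref{eq:span}, since $H/(V(H)\setminus U)$ is a connected spanning subgraph of $G/(V\setminus U)$. At $(2,0)$, let $z\in\R^V$ be generic. Its restriction $z'$ to $V(H)$ is also generic. Identify $z+\R^U$ with $z'+\R^U$. The arrangement induced there by $\A_G$ contains the one induced by $\A_H$, so it has at least as many regions.
\end{proof}

In the next two lemmas we number the vertices of $G$ as $1,\dots,n$ so that
\begin{equation}\label{eq:order}
\text{every vertex other than $1$ has a smaller neighbour.}
\end{equation}
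This is possible because $G$ is connected.

\begin{lemma}\label{lem:acyclic}
Let $(x,y)=(2,0)$, and let $G=(V,E)$ be connected. If $U_1,\dots,U_m$ are proper subsets of $V$ and every vertex lies in exactly $k$ of them, then
\begin{equation}\label{eq:cover}
(xT_G)^k\le\prod_{i=1}^mW_G(U_i).
\end{equation}
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. Let $D$ be the set given by Lemma \ref{lem:downset} for $\A_G$, so that $|D|=T_G$.

For $U\subsetneq V$, let $s=\min(V\setminus U)$ and $L=\R^U+\R\mathbf 1$, where $\mathbf 1$ is the all-ones vector. Then $\lead(L)=U\cup\{s\}$. The regions of $\A_G$ are invariant under translation along $\mathbf 1$, so $r_L(\A_G)=W_G(U)$. Hence
\begin{equation}\label{eq:extra}
|D_{U\cup\{s\}}|\le W_G(U).
\end{equation}
Given $v\ne1$, choose a neighbour $u<v$. Apply \eqref{eq:extra} to $U=V\setminus\{u,v\}$, and apply Lemma \ref{lem:basic}(i) to the single edge $uv$. This gives
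\begin{equation}\label{eq:half}
|D_{V\setminus\{v\}}|\le T_G/2.
\end{equation}

Put $s_i=\min(V\setminus U_i)$. Exactly $k$ indices $i$ have $s_i\ne1$, namely those with $1\in U_i$. Consider the $m$ sets $U_i\cup\{s_i\}$ together with the $k$ sets $V\setminus\{s_i\}$ for which $s_i\ne1$. If a vertex $v\ne1$ equals $s_i$ for $m_v$ indices, then it lies in $(k+m_v)+(k-m_v)=2k$ of these sets. The vertex $1$ lies in at least $2k$ of them. By Lemma \ref{lem:proj}(i), \eqref{eq:extra} and \eqref{eq:half},
\[
T_G^{2k}\le(T_G/2)^k\prod_{i=1}^mW_G(U_i).
\]
This is \eqref{eq:cover} with $x=2$.
\end{proof}

For $\Omega$ we use an exploration whose randomness is stored at the vertices. It is a probabilistic form of Dhar's burning algorithm \cite{Dhar,Merino}, with restarts as in the multiparking functions of Kosti\'c and Yan \cite{KY}.

\begin{lemma}\label{lem:omega}
Under the same hypotheses on $G$ and $U_1,\dots,U_m$, inequality \eqref{eq:cover} holds for every $(x,y)\in\Omega$.
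\end{lemma}

\begin{proof}
We may assume that $k\ge1$ and $y>1$. Give each vertex $v$ bits $\xi_v(1),\dots,\xi_v(\deg v)$, each equal to $1$ with probability $p$. Also \emph{mark} $v$ with probability $q$. All these choices are independent.

A \emph{run} enlarges a set $R$ of reached vertices by repeating the following step until $R=V$.
\begin{itemize}
\item If some unexamined edge joins $R$ to $V\setminus R$, examine the first such edge in a fixed order of $E$. Let $v$ be its end outside $R$. Read the next unused bit of $v$, and add $v$ to $R$ if that bit is $1$.
\item Otherwise add the smallest vertex of $V\setminus R$ to $R$. We call this a \emph{restart} at that vertex.
\end{itemize}
A run \emph{succeeds} if all its restarts occur at marked vertices. Every examination reads a fresh bit. So a run has the same law as the run that instead reads the state of each examined edge in $\omega$.

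The \emph{full run} starts from $R=\{1\}$. Let $\mathcal E$ be the event that it succeeds. When driven by $\omega$, it restarts once for each cluster not containing $1$. Hence
\begin{equation}\label{eq:full}
\PP(\mathcal E)=\EE q^{\kappa-1}.
\end{equation}

For $U\subsetneq V$ and $S=V\setminus U$, define the \emph{$U$-run} with the same bits and marks as follows. If $1\notin U$, it starts from $R=S$. If $1\in U$, it starts from $R=\{1\}$, and all of $S$ is added to $R$ as soon as $R$ contains a vertex with a neighbour in $S$. We call that moment the \emph{switch}. It may occur at the start, and it does not count as a restart. Let $\mathcal E_U$ be the event that the $U$-run succeeds.

Before the switch, every examined edge has both ends in $U$. By \eqref{eq:order}, each restart vertex has a neighbour in $R$, so it also lies in $U$. Thus $\mathcal E_U$ is determined by the bits and marks of the vertices in $U$.

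We claim that $\mathcal E\subseteq\mathcal E_U$. Any restart of the $U$-run before the switch is also a restart of the full run, since the two agree until then. Consider any other restart of the $U$-run, and let $B$ be the unreached set just before it. Then $1\notin B$, and the restart is at $\min B$. For $v\in B$, let $d_v$ be the number of edges from $v$ to $V\setminus B$. All these edges have been examined without reaching $v$, so
\[
\xi_v(1)=\dots=\xi_v(d_v)=0\qquad(v\in B).
\]
Let $b$ be the first vertex of $B$ reached by the full run. Up to and including that step, at most $d_b$ bits of $b$ have been read. So $b$ is reached by a restart. It is therefore the smallest vertex not yet reached, and $b=\min B$. On $\mathcal E$ this vertex is marked, which proves the claim.

Next we bound $\PP(\mathcal E_U)$. If $1\notin U$, the $U$-run driven by $\omega$ restarts once for each cluster inside $U$. Thus
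\begin{equation}\label{eq:out}
\PP(\mathcal E_U)=\EE q^{\kappa_U}\qquad(1\notin U).
\end{equation}
Suppose that $1\in U$, and let $M$ be the number of restarts of the $U$-run driven by $\omega$. Let $u$ be the vertex that triggers the switch, and let $e$ be the first edge from $u$ to $S$. This edge is never examined. Conditionally on the whole run, it is therefore open with probability $p$.

Let $\omega^+$ be $\omega$ with $e$ opened. Each restart before the switch follows the completion of one cluster contained in $U$. The cluster being explored at the switch is joined to $S$ in $\omega^+$. Each later restart begins one of the remaining clusters contained in $U$. Hence $\kappa_U(\omega^+)=M$. So $\kappa_U(\omega)=M$ if $e$ is open, and $\kappa_U(\omega)\le M+1$ otherwise. Since $p+(1-p)q=xp$, we obtain
\begin{equation}\label{eq:in}
\EE q^{\kappa_U}\ge xp\,\EE q^M=xp\,\PP(\mathcal E_U)\qquad(1\in U).
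\end{equation}

Exactly $k$ of the sets $U_i$ contain $1$. By Lemma \ref{lem:proj}(ii) and \eqref{eq:full}--\eqref{eq:in},
\[
\bigl(xp\,\EE q^{\kappa-1}\bigr)^k\le\prod_{i=1}^m\EE q^{\kappa_{U_i}}.
\]
Using \eqref{eq:perc} and $\sum_i|U_i|=kn$, we rewrite this as
\[
(xT_G)^k\le y^{\,k|E|+k-\sum_i|E_{U_i}|}\prod_{i=1}^mW_G(U_i).
\]

It remains to show that the exponent of $y$ is at most $0$. An edge $uv$ with $u<v$ belongs to $E_{U_i}$ for the $k$ indices with $v\in U_i$. It also belongs to $E_{U_i}$ whenever $u\in U_i$ and $v\notin U_i$. Each of the $k$ sets containing $1$ has an edge of this second kind: take $v=\min(V\setminus U_i)$ and a smaller neighbour $u$. Therefore $\sum_i|E_{U_i}|\ge k|E|+k$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
We first allow the tiles to be different. Let $H_1,\dots,H_m$ be connected subgraphs of $G=(V,E)$ such that every vertex lies in exactly $k\ge1$ of them. The sets $U_i=V\setminus V(H_i)$ are proper, and they cover every vertex exactly $m-k$ times. Lemma \ref{lem:basic}(i), followed by Lemma \ref{lem:acyclic} or Lemma \ref{lem:omega}, gives
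\[
T_G^m\ge\prod_{i=1}^mT_{H_i}W_G(U_i)\ge(xT_G)^{m-k}\prod_{i=1}^mT_{H_i}.
\]
Equivalently,
\begin{equation}\label{eq:tiles}
(xT_G)^k\ge\prod_{i=1}^m\bigl(xT_{H_i}\bigr).
\end{equation}

Under (a), all the $H_i$ may be taken to be copies of $H$. Then $m|H|=k|G|$, and \eqref{eq:tiles} is the desired inequality. Under (b), the images of one copy of $H$ under all automorphisms of $G$ form a fractional tiling, so (a) holds.

Now assume (c), and put $\theta=(xT_H)^{1/|H|}$. Let $\Gamma$ be the automorphism group of $H$. For $U\subsetneq V(H)$, the sets $\gamma U$ with $\gamma\in\Gamma$ cover every vertex exactly $|\Gamma||U|/|H|$ times. Applying \eqref{eq:cover} in $H$, we find
\begin{equation}\label{eq:trans}
W_H(U)\ge\theta^{|U|}.
\end{equation}

We grow a set $S\subseteq V$ for which $G[S]$ is connected and
\begin{equation}\label{eq:grow}
xT_{G[S]}\ge\theta^{|S|}.
\end{equation}
By \eqref{eq:span}, the vertex set of any copy of $H$ is such a set. If $S\ne V$, choose a vertex outside $S$ with a neighbour in $S$, and a copy $H'$ of $H$ containing that vertex. Put $S'=S\cup V(H')$ and $U=S'\setminus S$. Then $G[S']$ is connected and $U\ne\varnothing$.

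If $H'$ meets $S$, then Lemma \ref{lem:basic} and \eqref{eq:trans} give
\[
T_{G[S']}\ge T_{G[S]}\,W_{G[S']}(U)\ge T_{G[S]}\,W_{H'}(U)\ge T_{G[S]}\,\theta^{|U|}.
\]
Otherwise $G[S']$ has a spanning subgraph consisting of $G[S]$, $H'$ and a bridge between them. By \eqref{eq:span},
\[
T_{G[S']}\ge T_{G[S]}\cdot xT_H=T_{G[S]}\,\theta^{|U|}.
\]
In either case $S'$ satisfies \eqref{eq:grow}. Repeating this step, we reach $S=V$, so $(xT_G)^{1/|G|}\ge\theta$.

In all three cases we have proved that
\[
T_G^{1/|G|}\ge x^{1/|H|-1/|G|}\,T_H^{1/|H|}.
\]
The remaining assertions follow because $x\ge1$ and $|G|\ge|H|$.
\end{proof}

The argument for acyclic orientations also gives an inequality for arrangements that need not come from graphs.

\begin{corollary}
Let $\A$ be a rational affine arrangement in $\R^n$. For $S\subseteq[n]$, let $\A[S]$ consist of the hyperplanes whose equations involve only coordinates in $S$. If every index lies in exactly $k$ of the sets $S_1,\dots,S_m$, then
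\[
r(\A)^k\ge\prod_{i=1}^m r(\A[S_i]).
\]
\end{corollary}

\begin{proof}
The case $m=k$ is trivial. Otherwise put $U_i=[n]\setminus S_i$, and take $D$ from Lemma \ref{lem:downset}. Lemma \ref{lem:fibre} with $L=\R^{U_i}$ gives $r(\A)\ge r(\A[S_i])\,|D_{U_i}|$. Multiply over $i$, and use $\prod_i|D_{U_i}|\ge r(\A)^{m-k}$ from Lemma \ref{lem:proj}(i).
\end{proof}

\section{Conclusion}

Under each of its three hypotheses, Lyons's comparison theorem extends from spanning trees to forests, connected spanning subgraphs and acyclic orientations, with the optimal normalization $xT_G(x,y)$. By \eqref{eq:tiles}, the tiles need not even be isomorphic.

We have not settled the comparison for forests when $G$ is only assumed to dominate $H$. Our proof also does not treat the points with $x\ge1$ and $0\le y<1$ other than $(2,0)$.

\end{document}
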